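\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}

\def\R{\mathbb R}
\def\SS{\mathbb S}
\def\la{\langle}
\def\ra{\rangle}
\def\pt{\partial}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Instability of centered capillary hypersurfaces]{A short proof of the instability of centered capillary hypersurfaces in a Euclidean ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Xiong proved that an immersed capillary hypersurface in the unit ball is unstable if the body it encloses has its mass center at the origin. We derive this from the Taylor expansion of the conformal factor of a M\"obius transformation and the divergence theorem. The proof needs no second variation formula, no Jacobi operator and no computation along the boundary. It also applies to sets of finite perimeter.
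\end{abstract}

\maketitle

\section{Introduction}

A weightless drop of liquid at rest in a container is a critical point, at fixed volume, of its free area minus a multiple of the area it wets. Its free surface has constant mean curvature and meets the wall at a constant angle. Such a surface is called capillary, and it is stable if no volume-preserving deformation lowers the energy to second order. The book of Finn \cite{F} gives the general theory.

When the container is a ball, stability was investigated by Ros and Vergasta \cite{RV} for the contact angle $\pi/2$, and by Ros and Souam \cite{RS} for arbitrary angles. The following criterion is due to Marinov \cite{M} for surfaces and to Li and Xiong \cite{LX} in all dimensions. The purpose of this note is to give it an elementary proof.

\begin{thm}\label{thm1}
Let $x:M^n\to\R^{n+1}$ be an immersed capillary hypersurface in the unit ball, with any contact angle $\theta\in(0,\pi)$. Let $T$ be the generalized body bounded by $x(M)$ and the wetted part $\Omega$ of the sphere. If $\int_T x\,dv=0$, that is, if $T$ has its mass center at the origin, then $M$ is unstable.
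\end{thm}

As usual, $M$ is compact and has nonempty boundary. It may intersect itself, and then $T$ and $\Omega$ carry multiplicities; see Section \ref{sec2}. Since a body symmetric about the origin has its mass center there, one obtains at once the following consequence, which covers the pieces of cylinders, unduloids, nodoids and catenoids treated in \cite{LX}.

\begin{corr}
A capillary hypersurface whose body is invariant under $x\mapsto -x$ is unstable.
\end{corr}

Li and Xiong insert the normal components of conformal vector fields into the second variation formula. To evaluate the result they show that the conormal is a principal direction, verify a Robin boundary condition, and compute the Jacobi operator on these functions by the Codazzi equation. They then estimate a trace. Later Wang and Xia \cite{WX} proved the stronger theorem that every stable capillary hypersurface in a ball is totally umbilical. Their proof contains the same computations, together with a Minkowski formula and a further auxiliary function. We do not reprove their classification.

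Our approach is to write down the energy of the deformed hypersurface itself. A M\"obius transformation $\varphi_a$ of the ball multiplies lengths by an explicit rational function $\lambda_a$, so all areas and volumes are integrals of $\lambda_a^n$ and $\lambda_a^{n+1}$. We take the Laplacian of these two functions in the parameter $a$ at $a=0$. The wetted area contributes nothing, the volume term cancels a divergence on $M$, and what remains is a negative square.

The use of M\"obius transformations and the summation over coordinate directions come from \cite{M,LX}; the summation goes back to Simons \cite{S}. Wente \cite{W} replaced the second variation formula by an explicit deformation, made of parallel surfaces and homotheties, to reprove the theorem of Barbosa and do Carmo \cite{BdC}. Choe and Koiso \cite{CK} did the same for capillary hypersurfaces in a wedge. Areas along conformal orbits have been studied by Li and Yau \cite{LY} and El Soufi and Ilias \cite{EI}, and for capillary minimal surfaces in spherical caps by Zhu \cite{Z}. Closest in technique is recent work on the multi-bubble problem \cite{LWXZ,Su}, where a perimeter deficit is shown to satisfy a differential inequality in the conformal parameters. No result of these papers is used in the proof. What we add is the direct derivation of identity \eqref{key} below, which replaces all the lemmas of \cite{LX}.

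Section \ref{sec2} recalls the definitions, the Lagrange multiplier rule and the M\"obius transformations. Theorem \ref{thm1} is proved in Section \ref{sec3}. Section \ref{sec4} applies the same argument to closed hypersurfaces and to sets of finite perimeter.

\section{Preliminaries}\label{sec2}

\subsection{Notations and definitions}

Let $B\subset\R^{n+1}$ be the open unit ball and $\SS^n=\pt B$. Let $M^n$ be a compact oriented manifold, and let $x:M\to\overline B$ be an immersion that sends the interior of $M$ into $B$ and $\pt M$ into $\SS^n$. We also write $x$ for the position vector, and $x^\top$ for its component tangent to $M$.

The body $T\subset\overline B$ and the wetted part $\Omega\subset\SS^n$ are finite sums of oriented domains, which may overlap, such that $\pt T=x(M)+\Omega$. Integrals over them, and their measures $|T|$ and $|\Omega|$, are counted with multiplicity. Let $N$ be the unit normal of $M$ pointing into $T$, and let $nHN$ be the mean curvature vector. For a smooth vector field $Z$ on $\overline B$ that vanishes on $\SS^n$, the divergence theorems on $M$ and on $T$ read
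\[
\int_M\dv_MZ\,da=-n\int_MH\la Z,N\ra\,da,\qquad
\int_T\dv Z\,dv=-\int_M\la Z,N\ra\,da.
\]
Here $\dv_MZ=\sum_i\la D_{e_i}Z,e_i\ra$ for an orthonormal basis $\{e_i\}$ of the tangent space of $M$. If $H$ is constant, it follows that
\begin{equation}\label{cmc}
\int_M\dv_MZ\,da=nH\int_T\dv Z\,dv\qquad\text{whenever } Z|_{\SS^n}=0.
\end{equation}

An \emph{admissible variation} is a smooth family $X_t$ of immersions of the above kind with $X_0=x$. Adding to $T$ and $\Omega$ the signed regions swept out by $M$ and $\pt M$ gives $T(t)$ and $\Omega(t)$. The energy and the volume of the variation are
\[
E(t)=|X_t(M)|-\cos\theta\,|\Omega(t)|,\qquad V(t)=|T(t)|-|T|.
\]
The variation is \emph{volume-preserving} if $V\equiv0$.

\begin{defn}
The immersion is \emph{capillary} if $E'(0)=0$ for all volume-preserving admissible variations. Equivalently, $H$ is constant and the contact angle is $\theta$. It is \emph{stable} if, in addition, $E''(0)\ge0$ for all these variations.
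\end{defn}

This is the notion of stability in \cite{RS,LX,WX}, where $E''(0)$ is then rewritten as a quadratic form in the normal speed. We shall not need that form.

\begin{rem}\label{rem1}
Self-intersections cause no difficulty, by two consequences of Stokes' theorem. First, in a family with several parameters, the swept volume and the swept wetted area do not depend on the path taken by the parameters. Second, suppose $X_t=\Phi_t\circ x$ for diffeomorphisms $\Phi_t$ of $\overline B$ with $\Phi_0=\mathrm{id}$. Then $|T(t)|=|\Phi_t(T)|$ and $|\Omega(t)|=|\Phi_t(\Omega)|$. Indeed, in each equality both sides agree at $t=0$ and have the same derivative, namely the flux of the velocity across the moving boundary.
\end{rem}

\subsection{The volume constraint}

The following Lagrange multiplier rule is standard (compare \cite{BdC}). We include its proof.

\begin{lem}\label{lem1}
If $M$ is a stable capillary hypersurface, then $(E-nHV)''(0)\ge0$ for every admissible variation with $V'(0)=0$.
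\end{lem}

\begin{proof}
Take a smooth function $\eta$ with compact support in the interior of $M$ and $\int_M\eta\,da=1$. For small $(t,s)$, let $E(t,s)$ and $V(t,s)$ be the energy and the volume of $X_t-s\eta N$, and put $J=E-nHV$. At $(0,0)$ we have $V_t=0$, $V_s=1$ and $E_s=nH$, so $J_s=0$. The implicit function theorem gives $s(t)$ with $V(t,s(t))\equiv0$ and $s(0)=s'(0)=0$. The variation $X_t-s(t)\eta N$ is volume-preserving, and $E=J$ along it. Hence
\[
0\le\frac{d^2}{dt^2}\Big|_{t=0}J(t,s(t))=J_{tt}(0,0)+J_s(0,0)\,s''(0)=J_{tt}(0,0).\qedhere
\]
\end{proof}

\subsection{Conformal transformations of the ball}

For $a\in B$, the M\"obius transformation
\[
\varphi_a(x)=\frac{(1-|a|^2)(x-a)-|x-a|^2a}{1-2\la a,x\ra+|a|^2|x|^2}
\]
is a conformal diffeomorphism of $\overline B$, and $\varphi_0=\mathrm{id}$. It multiplies lengths at $x$ by
\begin{equation}\label{factor}
\lambda_a(x)=\frac{1-|a|^2}{1-2\la a,x\ra+|a|^2|x|^2}.
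\end{equation}
These facts are classical \cite[Chapter II]{A}. For $a\ne0$, the map $\varphi_a$ is the inversion in the sphere with center $a/|a|^2$ and squared radius $|a|^{-2}-1$, followed by the reflection in $a^\perp$, and \eqref{factor} is the scale factor of that inversion.

\section{Instability of centered capillary hypersurfaces}\label{sec3}

Define a smooth function of $a\in B$ by
\[
F(a)=\int_M\lambda_a^n\,da-\cos\theta\int_\Omega\lambda_a^n\,da-nH\int_T\lambda_a^{n+1}\,dv,
\]
where $da$ always denotes the area element. By Remark \ref{rem1}, along the admissible variation $X_t=\varphi_{t\xi}\circ x$ with $\xi\in\SS^n$ we have
\begin{equation}\label{along}
(E-nHV)(t)=F(t\xi)+nH|T|,\qquad V(t)=\int_T\lambda_{t\xi}^{n+1}\,dv-|T|.
\end{equation}
The binomial series applied to \eqref{factor} gives, uniformly for $x\in\overline B$,
\begin{equation}\label{taylor}
\lambda_a^k=1+2k\la a,x\ra+2k(k+1)\la a,x\ra^2-k(1+|x|^2)|a|^2+O(|a|^3).
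\end{equation}

\begin{lem}\label{lem2}
If $H$ is constant, the Euclidean Laplacian of $F$ at the origin is
\begin{equation}\label{key}
\Delta F(0)=-4(n+1)\int_M|x^\top|^2\,da.
\end{equation}
\end{lem}

\begin{proof}
Write $\Delta_0$ for the Laplacian in $a\in\R^{n+1}$ at $a=0$. By \eqref{taylor},
\[
\Delta_0\lambda_a^k=4k(k+1)|x|^2-2k(n+1)(1+|x|^2).
\]
For $k=n$ and $k=n+1$ this becomes
\begin{align*}
\Delta_0\lambda_a^{n}&=-2(n+1)\cdot n(1-|x|^2),\\
\Delta_0\lambda_a^{n+1}&=-2(n+1)\cdot\big(n+1-(n+3)|x|^2\big).
\end{align*}
The first expression vanishes on $\SS^n$, so $\Omega$ contributes nothing. The vector field $Z=(1-|x|^2)x$ satisfies
\[
\dv_MZ=n(1-|x|^2)-2|x^\top|^2,\qquad \dv Z=n+1-(n+3)|x|^2.
\]
Therefore
\[
-\frac{\Delta F(0)}{2(n+1)}=2\int_M|x^\top|^2\,da+\int_M\dv_MZ\,da-nH\int_T\dv Z\,dv.
\]
Since $Z$ vanishes on $\SS^n$, the last two terms cancel by \eqref{cmc}.
\end{proof}

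\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $M$ is stable. For each $\xi\in\SS^n$, by \eqref{along} and \eqref{taylor}, the variation $\varphi_{t\xi}\circ x$ has
\[
V'(0)=2(n+1)\int_T\la\xi,x\ra\,dv=0.
\]
Lemma \ref{lem1} gives $\pt_\xi^2F(0)\ge0$, and summing over an orthonormal basis gives $\Delta F(0)\ge0$. By Lemma \ref{lem2}, $x^\top\equiv0$. As $2x^\top$ is the gradient of $|x|^2$ on $M$, the function $|x|$ is constant on each component of $M$. This is impossible, because $|x|=1$ on $\pt M\neq\emptyset$ and $|x|<1$ in the interior.
\end{proof}

\begin{rem}
The function $a\mapsto\lambda_a(x)^n$ with $|x|=1$ is the Poisson kernel of the hyperbolic ball, and the hyperbolic Laplacian at the origin is a multiple of the Euclidean one. This explains why the contact angle disappears from \eqref{key}.
\end{rem}

\section{Other applications}\label{sec4}

\subsection{Closed hypersurfaces}

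As in \cite{M,LX}, the argument recovers the theorem of Barbosa and do Carmo.

\begin{thm}[\cite{BdC}]
A closed, connected, oriented, stable immersed hypersurface of constant mean curvature in $\R^{n+1}$ is a round sphere.
\end{thm}

\begin{proof}
Let $T$ be the enclosed body, counted with winding numbers, and let $\Omega=\emptyset$. Now \eqref{cmc} holds for every $Z$. Taking $Z=x$ gives $|M|=(n+1)H|T|$, so $|T|\neq0$. After a translation and a homothety we may thus assume that $\int_Tx\,dv=0$ and $x(M)\subset B$. The proof of Theorem \ref{thm1} then shows that $|x|$ is constant on $M$.
\end{proof}

\subsection{Sets of finite perimeter}

Section \ref{sec3} uses the tangent planes of $M$ but never differentiates them, so smoothness can be dropped. Let $T\subset B$ be a set of finite perimeter in $\R^{n+1}$ with $0<|T|<|B|$ and reduced boundary $\pt^*T$ (see \cite{Mag}). Put $M=\pt^*T\cap B$ and $\Omega=\pt^*T\cap\SS^n$. A variation is now a smooth family of diffeomorphisms $\Phi_t$ of $\overline B$ with $\Phi_0=\mathrm{id}$. By the area formula, its energy and volume are smooth in $t$.

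\begin{prop}
Suppose that $E'(0)=0$ and $E''(0)\ge0$ for all volume-preserving variations, and that $\int_Tx\,dv=0$. Then, up to a null set, $T$ or $B\setminus T$ is a ball centered at the origin.
\end{prop}

\begin{proof}
The indicator function of $T$ is not constant in $B$, so there is a smooth field $Z_0$ with compact support in $B$ and $\int_T\dv Z_0\,dv=1$. Let $\Psi_s$ be its flow, and define $H$ by $nH=\int_M\dv_MZ_0\,da$. With $\Phi_t\circ\Psi_s$ in place of $X_t-s\eta N$ we again have $V_s=1$ and $J_s=0$ at $(0,0)$, so Lemma \ref{lem1} holds.

The function $s(t)$ exists even if $V'(0)\neq0$, and differentiating $J(t,s(t))$ once gives $E'(0)=nHV'(0)$ for every variation. For the flow of a field vanishing on $\SS^n$, this is \eqref{cmc}. Hence Section \ref{sec3} applies and gives $x^\top=0$ almost everywhere on $M$.

It follows that the indicator function of $T$ has zero derivative along all infinitesimal rotations, so $T$ is rotationally invariant up to a null set. Since the perimeter is finite, $M$ is a nonempty union of spheres centered at the origin, whose radii can accumulate only at $0$. Applying \eqref{cmc} near one of these spheres shows that $|H|$ is the reciprocal of its radius. So there is exactly one sphere.
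\end{proof}

\begin{thebibliography}{99}

\bibitem{A} L.~V. Ahlfors, \emph{M\"obius transformations in several dimensions}, University of Minnesota, 1981.

\bibitem{BdC} J.~L. Barbosa and M. do Carmo, \emph{Stability of hypersurfaces with constant mean curvature}, Math. Z. \textbf{185} (1984), 339--353.

\bibitem{CK} J. Choe and M. Koiso, \emph{Stable capillary hypersurfaces in a wedge}, Pacific J. Math. \textbf{280} (2016), 1--15.

\bibitem{EI} A. El Soufi and S. Ilias, \emph{Immersions minimales, premi\`ere valeur propre du laplacien et volume conforme}, Math. Ann. \textbf{275} (1986), 257--267.

\bibitem{F} R. Finn, \emph{Equilibrium capillary surfaces}, Springer, 1986.

\bibitem{LX} H. Li and C. Xiong, \emph{Stability of capillary hypersurfaces in a Euclidean ball}, Pacific J. Math. \textbf{297} (2018), 131--146; arXiv:1408.2086.

\bibitem{LY} P. Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. \textbf{69} (1982), 269--291.

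\bibitem{LWXZ} C. Lu, G. Wang, C. Xia and X. Zhang, \emph{Spherical and Euclidean multi-bubble problems: critical case}, arXiv:2612.11573.

\bibitem{Mag} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{M} P.~I. Marinov, \emph{Stability analysis of capillary surfaces with planar or spherical boundary in the absence of gravity}, Ph.D. thesis, University of Toledo, 2010.

\bibitem{RS} A. Ros and R. Souam, \emph{On stability of capillary surfaces in a ball}, Pacific J. Math. \textbf{178} (1997), 345--361.

\bibitem{RV} A. Ros and E. Vergasta, \emph{Stability for hypersurfaces of constant mean curvature with free boundary}, Geom. Dedicata \textbf{56} (1995), 19--33.

\bibitem{S} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. (2) \textbf{88} (1968), 62--105.

\bibitem{Su} \emph{Sullivan's multi-bubble isoperimetric conjecture and its spherical analogue}, preprint, arXiv:2612.10723.

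\bibitem{WX} G. Wang and C. Xia, \emph{Uniqueness of stable capillary hypersurfaces in a ball}, Math. Ann. \textbf{374} (2019), 1845--1882.

\bibitem{W} H.~C. Wente, \emph{A note on the stability theorem of J.~L. Barbosa and M. do Carmo for closed surfaces of constant mean curvature}, Pacific J. Math. \textbf{147} (1991), 375--379.

\bibitem{Z} J.~J. Zhu, \emph{Free boundary and capillary minimal surfaces in spherical caps II: Low energy}, arXiv:2512.20857.

\end{thebibliography}

\end{document}
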